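\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Linear response with small additive noise]{Linear response for systems with small additive noise: sharp bounds that do not depend on the dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the linear response of a system with additive noise is controlled by the noise alone, however slowly the system mixes. For every Borel map of $\T^d$ with Gaussian noise of amplitude $\eps$, the logarithm of the stationary density is a Lipschitz function of the map, with constant $C\eps^{-(d+1)}$. The response series converges for perturbations of size $c\eps^{d+1}$. Estimates based on the spectral gap give only $e^{C/\eps^2}$. The order $\eps^{-(d+1)}$ is optimal. At most parameters of any family the exponent drops to $d/2+1$, which is optimal too. We also bound the response by a power of $1/\eps$ for the two-dimensional Navier--Stokes equations with arbitrary forcing and with noise on finitely many modes.
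\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a chaotic system is how far its long-time statistics move when the law of motion is changed a little. When the relevant invariant measure is differentiable in the perturbation one speaks of \emph{linear response}. The size of the derivative measures the sensitivity of the system. For a climate model, it tells how abruptly one regime can give way to another as the forcing varies.

For deterministic systems the derivative exists under uniform hyperbolicity \cite{Ru} and may fail to exist otherwise \cite{Ba}. Noise changes the picture. Hairer and Majda \cite{HMa} proved linear response for a class of stochastic equations that includes the two-dimensional Navier--Stokes system. Galatolo and Giulietti \cite{GG} showed that additive noise yields linear response for essentially any interval map, provided the noisy system is mixing. Later work covers second order response \cite{GS}, optimal perturbations \cite{AFG}, further dissipative equations \cite{CKB} and nonautonomous systems \cite{GL}.

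These theorems say little when the noise is small. They express the response through a resolvent, whose norm is the relaxation time of the system (see also \cite{Mit}). A small spectral gap is accordingly used as a sign of high sensitivity \cite{Che}. With Gaussian noise of amplitude $\eps$, the relaxation time is at least $e^{c/\eps^2}$ as soon as there are two attractors \cite{FW}. For a given non-hyperbolic map it can often be estimated only by computer \cite{GMN}. The theory thus leaves open that the response is exponentially large, and that the linear approximation is valid only for exponentially small perturbations.

In this paper we prove that this never happens, and we find the true worst case. For an arbitrary Borel map of $\T^d$ the response is $O(\eps^{-(d+1)})$. The bound is relative, so it also controls the probabilities of arbitrarily rare events. Its order is attained by a constant forcing. Along any family of maps, the response at most parameters is at most $\eps^{-(d/2+1)}$ up to a logarithm, and this exponent is also attained.

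For comparison, the Gibbs density $e^{-2U/\eps^2}$ of a gradient diffusion responds to a change of $U$ at rate $O(\eps^{-2})$ in every dimension. Our results say that this equilibrium bound holds for all maps when $d=1$, and fails for $d\ge2$. In high dimension it fails by a large power even for diffeomorphisms that are $C^\infty$ close to the identity.

The main idea is not to estimate the resolvent at all. The solution $u$ of the Poisson equation may be exponentially large. However, the stationary flux through each level set of $u$ is bounded, whatever the dynamics. It remains to count how many levels are needed to detect the one-step oscillations of $u$, and this is a question about the noise. The idea also works in infinite dimension with degenerate noise, and gives a polynomial bound for the Navier--Stokes equations at any Reynolds number.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:main} states the results and compares them with the closest earlier work. Section \ref{sec:general} proves the general theorem on Markov operators. Section \ref{sec:noise} treats maps with additive noise, and Section \ref{sec:ns} the Navier--Stokes equations. Section \ref{sec:examples} gives the examples that show sharpness, and two applications. Section \ref{sec:control} concerns the control problem.

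\section{Main results}\label{sec:main}

\subsection{A general linear response result with no rate of mixing}

Let $P$ be a Markov kernel on a measurable space, acting on functions by $Pu(x)=\int u(y)P(x,dy)$. Let $\mu$ be a stationary probability measure. For a real function $u$ and a level $t\in\R$, set
\begin{equation}\label{eq:Phi}
\Phi_t(x)=\min\big\{P(u-t)_+(x),\;P(t-u)_+(x)\big\}.
\end{equation}
This is large only if one step from $x$ can take $u$ well above $t$ and also well below $t$.

\begin{theorem}\label{th:general}
Suppose that the following hold.
\begin{itemize}
\item[(LR1)] (mixing, at an unspecified rate) $\sup_x\|P^n(x,\cdot)-\mu\|_{TV}\to0$.
\item[(LR2)] (few levels) There are a weight $\omega(x,y)\ge0$ and a number $\cN$ with the following property. For every bounded real $u$ there are finitely many levels $t_j$ and coefficients $\lambda_j\ge0$ such that $\sum_j\lambda_j\le\cN$ and, for all $x$,
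\[
\int\omega(x,y)\,|u(y)-Pu(x)|\,P(x,dy)\le\sum_j\lambda_j\Phi_{t_j}(x).
\]
\item[(LR3)] (small perturbation) $P'(x,dy)=(1+r(x,y))P(x,dy)$, where $r$ is bounded and possibly complex, $P'1=1$, and $|r|\le\delta\omega$.
\end{itemize}
For bounded $\varphi$ put $G\varphi=\sum_{n\ge0}(P^n\varphi-\mu(\varphi))$ and $B\varphi=(P'-P)G\varphi$. Then
\[
\|B\varphi\|_{L^1(\mu)}\le2\cN\delta\,\|\varphi\|_{L^1(\mu)}.
\]
If $2\cN\delta<1$, the series
\begin{equation}\label{eq:series}
\mu'(\varphi)=\sum_{n\ge0}\mu(B^n\varphi)
\end{equation}
defines a measure with $\mu'P'=\mu'$ and $\mu'(1)=1$. Its $n$-th term has a density with respect to $\mu$ that is bounded by $(2\cN\delta)^n$.
\end{theorem}

The term $n=1$ is the usual linear response formula. Assumption (LR1) serves only to define $G$, and the norm of $G$ does not enter the conclusion.

\subsection{Application to systems with additive noise}

Let $T$ be any Borel map of $\T^d=\R^d/\Z^d$, and let $0<\eps\le1/2$. Consider the process
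\[
x_{n+1}=T(x_n)+\eps\xi_n,
\]
where the $\xi_n$ are independent standard Gaussian vectors. Its kernel is $P(x,dy)=\rho(y-Tx)\,dy$, where $\rho$ is the periodized Gaussian density. Since $\rho$ is bounded below, (LR1) holds. There is a unique stationary density $f_T$, and it is continuous and positive. Outside Section \ref{sec:ns}, the constants $c,C>0$ depend only on $d$.

\begin{proposition}\label{prop:levels}
Assumption (LR2) holds with $\omega(x,y)=1+\dist(y,Tx)/\eps$ and $\cN=C\eps^{-d}$.
\end{proposition}

This leads to the main result.

\begin{theorem}\label{th:main}
For all Borel maps $S,T$ of $\T^d$,
\begin{equation}\label{eq:main}
\|\log f_S-\log f_T\|_\infty\le C\eps^{-(d+1)}\sup_x\dist(Sx,Tx).
\end{equation}
Moreover, let $v$ be a Borel vector field with $|v|\le1$. Then $a\mapsto f_{T+av}$ extends holomorphically to the disc $|a|<c\eps^{d+1}$, where
\[
f_{T+av}=f_T\Big(1+\sum_{n\ge1}a^nh_n\Big),\qquad\|h_n\|_\infty\le\big(C\eps^{-(d+1)}\big)^n .
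\]
\end{theorem}

A response of the maximal size can occur only on a small set of parameters.

\begin{theorem}\label{th:typical}
Let $T_a(x)$, $a\in[0,1]$, be Borel in $x$ and $C^2$ in $a$, with $|\partial_aT_a|\le1$ and $|\partial_a^2T_a|\le1$. Write $f_a=f_{T_a}$. Then, for $\eps\le c$,
\[
\int_0^1\|\partial_af_a\|_1^2\,da\le\int_0^1\!\!\int_{\T^d}\frac{(\partial_af_a)^2}{f_a}\,dx\,da\le C\eps^{-(d+2)}|\log\eps|^{d/2}.
\]
\end{theorem}

Both exponents are optimal, and uniform smoothness of the maps can lower the first by at most four. Below, $e$ is a coordinate unit vector, so the perturbation is a constant forcing.

\begin{theorem}\label{th:sharp}
For every small $\eps$ the following hold.
\begin{itemize}
\item[(a)] There are a Borel map $T$ and $0<a\le C\eps^{d+1}$ with $\|f_{T+ae}-f_{T-ae}\|_1\ge1$. The averages of some $1$-Lipschitz observable under these two densities differ by at least $c$.
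\item[(b)] There is a Borel map $T$ with
\[
\int_0^1\|\partial_af_{T+ae}\|_1\,da\ge c\,\eps^{-(d/2+1)}|\log\eps|^{-d/4}.
\]
\item[(c)] If $d\ge5$, there are diffeomorphisms $T_\eps$, tending to the identity in $C^\infty$, and $a=\eps^{d-3-o(1)}$, such that $\|f_{T_\eps+ae}-f_{T_\eps-ae}\|_1\ge1/2$.
\end{itemize}
\end{theorem}

The maps in Theorem \ref{th:sharp} depend on $\eps$. We do not determine the best exponent for a single smooth map as $\eps\to0$.

\begin{remark}\label{rem:kernels}
Estimate \eqref{eq:main} also holds for every noise density whose logarithm is $\eps^{-1}$-Lipschitz (see Section \ref{sec:pert}). Some condition of this kind is needed. For the uniform noise on $[-\eps,\eps]$, used in the examples of \cite{GG}, no bound independent of the map exists. Indeed, take $d=1$ and $0<p<\eps<1/8$. Let $T$ send each point to the nearer of $0$ and $\frac12$, except on $(\eps-p,2\eps)$ and on $\frac12-(\eps-p,2\eps)$, where it takes the other value. For $|a|<p$ the system $T+a$ is mixing and gives mass $(p+a)/2p$ to the well at $\frac12$. The response $1/2p$ is arbitrarily large at fixed $\eps$.
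\end{remark}

\subsection{Application to the Navier--Stokes equations}

Let $H$ be the space of divergence-free, mean-zero $L^2$ vector fields on $(\R/2\pi\Z)^2$, with norm $|\cdot|$. Let $A$ be the Stokes operator, and $\Pi$ the projection onto its first $D$ eigenfunctions. Let $W$ be a standard Brownian motion in $\Pi H$. Consider
\begin{equation}\label{eq:ns}
dX+\big(\nu AX+\mathsf B(X,X)\big)dt=F\,dt+\eps\,dW,
\end{equation}
where $\mathsf B$ is the usual bilinear term and $F\in H$.

\begin{theorem}\label{th:ns}
Let $\nu,F_0>0$, and let $D\ge D_0(\nu,F_0)$. There are $\beta,\eps_0>0$ such that for $\eps\le\eps_0$ and $|F|\le F_0$, equation \eqref{eq:ns} has a unique stationary measure $\mu_F$, and
\[
|\mu_F(\varphi)-\mu_{F'}(\varphi)|\le\eps^{-\beta}\,\|\varphi\|_{C^1(H)}\,|F-F'|\qquad\text{whenever }|F|,|F'|\le F_0 .
\]
\end{theorem}

Nothing is assumed about the attractors of the deterministic flow, and $F-F'$ need not lie in the range of the noise. Uniqueness is well known \cite{KS}, and differentiability in parameters at fixed $\eps$ is studied in \cite{HMa,CKB}. The new point is the dependence on $\eps$. We do not optimize $\beta$, and we do not treat hypoelliptic noise.

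\begin{remark}
The closest earlier results concern chains with finitely many states. If each transition probability of an $N$-state chain changes by a relative amount $\delta$, the stationary probabilities change by a relative amount $O(N\delta)$, whatever the spectral gap. This is O'Cinneide's theorem \cite{OC}; see also \cite{HC,TVW}, and \cite{OH} for its role in physics. Such bounds diverge when a continuous system is discretized more and more finely. Proposition \ref{prop:levels} says that Gaussian noise behaves as if there were $\eps^{-d}$ states. This holds although its transition laws are uniformly comparable only at the much finer scale $\eps^2$.

The idea that the Markov chain tree theorem gains a square root on average over the parameter comes from Leighton and Rivest \cite{LR}. Our examples realize the finite automata of \cite{HC,LR} as maps with noise; simulation of machines by noisy maps appears in \cite{BSR}. Lemma \ref{lem:flux} below is a stationary form of Tanaka's formula. It plays the part of the truncation estimates for elliptic equations with $L^1$ data \cite{BG}.
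\end{remark}

\section{Proof of Theorem \ref{th:general}}\label{sec:general}

The dynamics enters our estimates through the following flux inequality.

\begin{lemma}\label{lem:flux}
Let $\mu$ be stationary for a Markov kernel $P$, and let $u\in L^1(\mu)$ be real. Then for every $t\in\R$,
\[
\int\Phi_t\,d\mu\le\tfrac12\|u-Pu\|_{L^1(\mu)}.
\]
\end{lemma}

\begin{proof}
Since $2\min(\alpha,\alpha')=\alpha+\alpha'-|\alpha-\alpha'|$, we have $2\Phi_t=P|u-t|-|Pu-t|$. By stationarity,
\[
2\int\Phi_t\,d\mu=\int\big(|u-t|-|Pu-t|\big)\,d\mu\le\int|u-Pu|\,d\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
The convergence in (LR1) is automatically geometric, so $u=G\varphi$ is bounded and solves $u-Pu=\varphi-\mu(\varphi)$. Since $\int r(x,y)P(x,dy)=0$,
\[
B\varphi(x)=\int r(x,y)\,\big(u(y)-Pu(x)\big)\,P(x,dy).
\]
For real $\varphi$, assumptions (LR2), (LR3) and Lemma \ref{lem:flux} give
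\[
\|B\varphi\|_{L^1(\mu)}\le\delta\sum_j\lambda_j\int\Phi_{t_j}\,d\mu\le\tfrac12\cN\delta\,\|\varphi-\mu(\varphi)\|_{L^1(\mu)}\le\cN\delta\,\|\varphi\|_{L^1(\mu)}.
\]
Passing to complex $\varphi$ costs a factor $2$. Thus $\varphi\mapsto\mu(B^n\varphi)$ is a functional on $L^1(\mu)$ of norm at most $(2\cN\delta)^n$, which is the claim about densities.

The sum satisfies $\mu'(\varphi)=\mu(\varphi)+\mu'(B\varphi)$. Taking $\varphi=1$ gives $\mu'(1)=1$. Taking $\varphi=\psi-P\psi$, for which $B\varphi=(P'-P)\psi$, gives $\mu'(\psi)=\mu'(P'\psi)$.
\end{proof}

\section{Systems with additive noise and proof of Proposition \ref{prop:levels}}\label{sec:noise}

\subsection{Counting levels}

The oscillation of $u$ seen from a point may come from rare long jumps. The proof shows that a single level accounts for the jumps of length about $\kappa\eps$ from a whole region of comparable diameter.

\begin{proof}[Proof of Proposition \ref{prop:levels}]
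Rescale by $R=1/\eps$, so that $u$ is a bounded $R\Z^d$-periodic function on $\R^d$. We may assume that it is not constant almost everywhere. Write $\E_z$ for the expectation when $u$ is evaluated at $z+\xi$, with $\xi$ standard Gaussian. Regard $\Phi_t$ as a function of the rescaled image point $z$, and put
\[
s(z)=\E_zu,\qquad\sigma(z)=\E_z|u-s(z)|>0.
\]
We must bound $\E_z[(1+|\xi|)\,|u-s(z)|]$, for $z\in[0,R)^d$, by a combination of the $\Phi_t(z)$ whose coefficients add up to at most $CR^d$.

Let $\kappa_0$ be a large power of $2$ depending on $d$, and let $\kappa$ run over the powers of $2$ from $\kappa_0$ on. Then $p_\kappa:=\PP(|\xi|>\kappa)\le e^{-\kappa^2/4}$. Put
\[
a^\pm_\kappa(z)=\E_z\big[(u-s(z))_\pm;\ \kappa<|\xi|\le2\kappa\big].
\]
Call $z$ \emph{$(\kappa,\pm)$-active} if $a_\kappa^\pm(z)\ge\kappa^{-2}\sigma(z)$.

\smallskip
\emph{Step 1: long jumps.} Let $Q$ be a cube of diameter $\kappa/100$. We claim that there is a level $t$ with
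\begin{equation}\label{eq:long}
a_\kappa^+(z)\le2\Phi_t(z)\quad\text{for every $(\kappa,+)$-active }z\in Q .
\end{equation}
The same then holds for the other sign, on replacing $u$ by $-u$.

Let $z,z'\in Q$ be active, and let $\Delta=|s(z)-s(z')|$. On the ball of radius $2\kappa$ about $z$, the density of $z+\xi$ is at most $\Lambda=e^{\kappa^2/40}$ times that of $z'+\xi$. Integrate the inequality $\Delta\le|u-s(z)|+|u-s(z')|$ over this ball, which has probability at least $\frac12$. We get $\Delta\le2\sigma(z)+2\Lambda\sigma(z')$. Hence
\[
\kappa^{-2}\sigma(z)\le a_\kappa^+(z)\le\Lambda\sigma(z')+p_\kappa\Delta\le2\Lambda\sigma(z')+2p_\kappa\sigma(z).
\]
It follows that $\sigma(z)\le4\kappa^2\Lambda\sigma(z')$, and then that $\Delta\le10\kappa^2\Lambda\sigma(z')$.

Let $t$ be the supremum of $s$ over the active points of $Q$. For active $z'\in Q$ we have
\[
0\le t-s(z')\le10\kappa^2\Lambda\sigma(z')\le10\kappa^4\Lambda\,a_\kappa^+(z').
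\]
Since $t\ge s(z')$, the minimum in \eqref{eq:Phi} is its first term. Therefore
\[
\Phi_t(z')\ge a_\kappa^+(z')-p_\kappa(t-s(z'))\ge(1-10\kappa^4\Lambda p_\kappa)\,a_\kappa^+(z').
\]
This proves \eqref{eq:long} when $\kappa_0$ is large.

\smallskip
\emph{Step 2: short jumps.} Let $Q$ be a unit cube and $Q^*$ its $\kappa_0$-neighbourhood. Let $t$ be the Lebesgue mean of $u$ over $Q^*$, and $J=\int_{Q^*}|u-t|$. Then $\Phi_t(z)\ge cJ$ for $z\in Q$. Put $b=\sum_{\kappa,\pm}a_\kappa^\pm(z)$. Because $\E_z(u-s(z))=0$, we have $|s(z)-t|\,\PP(|\xi|\le\kappa_0)\le J+b$. Consequently $\sigma(z)\le2J+2b$.

The terms of $b$ for which $z$ is not active add up to at most $\sigma(z)/4$. Even with the weights $\kappa$, they add up to at most $C\sigma(z)$. Thus
\begin{equation}\label{eq:short}
\E_z\big[(1+|\xi|)\,|u-s(z)|\big]\le C\Phi_t(z)+C\sum_{(\kappa,\pm):\ z\text{ active}}\kappa\,a_\kappa^\pm(z).
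\end{equation}

\smallskip
\emph{Step 3: the count for $d\ge2$.} For each $\kappa$, cover $[0,R)^d$ by a grid of cubes of diameter $\kappa/100$. Let $n_\kappa$ be the number of these cubes that contain a $(\kappa,\pm)$-active point. By \eqref{eq:long} and \eqref{eq:short}, the sum of the coefficients is at most $CR^d+C\sum_\kappa\kappa n_\kappa$.

Project the Gaussian measure to $\R^d/R\Z^d$. It has density at least $ce^{-dR^2/8}$, while its part $|\xi|>\kappa$ has density at most $Ce^{-\kappa^2/4}$. So $n_\kappa=0$ for $\kappa>CR$. For the other scales, $n_\kappa\le C(R/\kappa)^d$. If $d\ge2$ this gives $\sum\kappa n_\kappa\le CR^d$.

\smallskip
\emph{Step 4: the count for $d=1$.} Here Step 3 loses a logarithm. We remove it by showing that a long jump leaves a gap among the active points of smaller scales.

Let $z$ be active at scale $\kappa$. One of the two sides, say $\kappa<\xi\le2\kappa$, contributes at least $\sigma(z)/2\kappa^2$ to $\sigma(z)$. Let $I_z=[z+\kappa/4,z+\kappa/2]$, or its mirror image for the other side. We claim that no $z'\in I_z$ is active at a scale $\kappa'\le\kappa/8$.

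Put $\theta=z'-z$, $\Delta=|s(z)-s(z')|$ and $q=\E_{z'}[\,|u-s(z)|;\ |\xi|\le\kappa/4]$. The ratio of the densities of $z'+\xi$ and $z+\xi$ at $y$ is $e^{\theta(y-z)-\theta^2/2}$. We have $y-z\le3\kappa/4$ on the region defining $q$, and $y-z\ge\kappa$ on the chosen side. Hence
\[
q\le2\kappa^2e^{-\theta\kappa/4}\,\E_{z'}|u-s(z)|\le2\kappa^2e^{-\kappa^2/16}\big(\sigma(z')+\Delta\big).
\]
As in Step 1, $\Delta\le2q+2\sigma(z')$. So $q\le12\kappa^2e^{-\kappa^2/16}\sigma(z')$ and $\Delta\le4\sigma(z')$. Therefore $a^\pm_{\kappa'}(z')\le q+p_{\kappa'}\Delta<\kappa'^{-2}\sigma(z')$, as claimed.

Choose one active point $z$ in each cube counted by $n_\kappa$, and take the middle third of $I_z$, of length $\kappa/12$. By the claim, two such intervals are disjoint if their scales differ by a factor $8$ or more. Intervals of the same scale have bounded overlap. All of them lie in an interval of length $CR$. Thus $\sum\kappa n_\kappa\le CR$.
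\end{proof}

\subsection{Perturbing the map}\label{sec:pert}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $w\in[-\frac12,\frac12]^d$, and let $h\in\mathbb C^d$ with $|h|\le\eps^2$. Then
\[
\frac{\rho(w-h)}{\rho(w)}=\sum_{k\in\Z^d}\pi_k\exp\Big(\frac{(w+k)\cdot h}{\eps^2}-\frac{h\cdot h}{2\eps^2}\Big),
\]
where the $\pi_k$ are probabilities proportional to $e^{-|w+k|^2/2\eps^2}$. We have
\[
\sum_k\pi_k(|w+k|+\eps)e^{|w+k|}\le C(|w|+\eps).
\]
Indeed, the sum is always bounded, and for $|w|<\frac14$ the terms $k\ne0$ contribute $O(e^{-c/\eps^2})$. Hence
\[
\Big|\frac{\rho(w-h)}{\rho(w)}-1\Big|\le C\,\frac{|h|}\eps\Big(1+\frac{|w|}\eps\Big).
\]
So for complex $|a|\le\eps^2$ the kernel of $T+av$ satisfies (LR3) with $\delta=C|a|/\eps$, and it depends holomorphically on $a$.

By Proposition \ref{prop:levels}, $2\cN\delta\le\frac12$ for $|a|<c\eps^{d+1}$. On this disc the density of \eqref{eq:series} with respect to $\mu$ is holomorphic in $a$ and bounded by $2$. For real $a$ it equals $f_{T+av}/f_T$, by uniqueness of the stationary measure. Cauchy's inequalities give the bounds on $h_n$.

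In particular $\|\partial_a\log f_{T+av}\|_\infty\le C\eps^{-(d+1)}$ at $a=0$. Since $T$ is arbitrary, this holds at every real $a$. Integrating along a segment from $T$ to $S$ gives \eqref{eq:main}.
\end{proof}

For the kernels of Remark \ref{rem:kernels}, take $\omega=1$. On a cube of diameter $\eps$ the laws $\rho(\cdot-z)$ are comparable within a factor $3$. Fix $z_0$ in the cube and take $t=\E_{z_0}u$. For $z$ in the cube,
\[
\E_z|u-\E_zu|\le2\,\E_z|u-t|\le12\,\Phi_t(z_0)\le36\,\Phi_t(z).
\]
Thus $\cN\le C\eps^{-d}$. Applying Theorem \ref{th:general} to small steps along the segment from $T$ to $S$ gives \eqref{eq:main}.

\subsection{Typical parameters}

\begin{proof}[Proof of Theorem \ref{th:typical}]
The first inequality is Cauchy--Schwarz. For the second, we compare the system with a finite chain.

Let $\gamma$ be the periodized Gaussian of variance $\eps^2/2$, so that $\rho=\gamma*\gamma$. Let $n$ be an even integer of size $C\eps^{-1}|\log\eps|^{1/2}$. The indices $i,j$ run over the $N=n^d$ points of $n^{-1}\Z^d/\Z^d$. Put
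\[
w_j(z)=\frac{\gamma(j-z)}{\sum_i\gamma(i-z)},\qquad\tilde P_a(x,dy)=\sum_jw_j(T_ax)\,\gamma(y-j)\,dy .
\]
Completing the square gives $n^{-d}\sum_j\gamma(j-z)\gamma(y-j)=\rho(y-z)\,\Theta(\frac{y+z}2)$. Here $\Theta(m)$ is the Riemann sum, with mesh $1/n$, of the Gaussian density with mean $m$ and variance $\eps^2/4$. By Poisson summation, both $\Theta$ and $n^{-d}\sum_i\gamma(i-\cdot)$ are $1+O(n^2e^{-c\eps^2n^2})$ in $C^2$. If the constant in $n$ is large, we obtain
\begin{equation}\label{eq:approx}
\tilde P_a(x,dy)=\big(1+\eta(T_ax,y)\big)P_a(x,dy),\qquad\|\eta\|_{C^1}\le\eps^{2d+2}.
\end{equation}

The stationary density of $\tilde P_a$ is $\tilde f_a=\sum_i\pi_i(a)\gamma(\cdot-i)$, where $\pi$ is stationary for the matrix
\[
p_{ij}(a)=\int\gamma(x-i)\,w_j(T_ax)\,dx .
\]
Say that a positive function $p(a)$ has \emph{type $K$} if $|(\log p)'|\le K$ and $(\log p)''\ge-K$. Types are preserved by sums and integrals, and they add under products. The function $\log\gamma$ has gradient at most $C\eps^{-2}$ and Hessian at least $-2\eps^{-2}$. So each $p_{ij}$ has type $C\eps^{-2}$.

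By the Markov chain tree theorem \cite[Ch.~6, \S3]{FW}, $\pi_i=Z_i/Z$, where $Z=\sum_iZ_i$ and each $Z_i$ is a sum of products of $N-1$ entries of the matrix. Thus $Z_i$ and $Z$ have type $K=CN\eps^{-2}$. Direct differentiation gives
\[
\sum_i\frac{(\pi_i')^2}{\pi_i}=(\log Z)''-\sum_i\pi_i\,(\log Z_i)''\le(\log Z)''+K .
\]
The integral of the right side over $[0,1]$ is at most $3K$. By Cauchy--Schwarz, $\int(\partial_a\tilde f_a)^2/\tilde f_a\le\sum_i(\pi_i')^2/\pi_i$. This proves the theorem for $\tilde f_a$.

To return to $f_a$, fix $a$ and consider the kernels $P_a+s\,\partial_aP_a$ and $\tilde P_a+s\,\partial_a\tilde P_a$, for complex $|s|\le c\eps^{d+1}$. Their stationary densities have derivatives $\partial_af_a$ and $\partial_a\tilde f_a$ at $s=0$. Apply Theorem \ref{th:general} to both, as perturbations of $P_a$. By \eqref{eq:approx}, the two operators $B$ have norm at most $\frac12$ and differ by $O(\eps^{d+2})$. So the two series \eqref{eq:series} have densities that differ by $O(\eps^{d+2})f_a$. Hence $\tilde f_a\le2f_a$, and Cauchy's inequality gives $|\partial_af_a-\partial_a\tilde f_a|\le f_a$. We conclude that
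\[
\int\frac{(\partial_af_a)^2}{f_a}\le2+4\int\frac{(\partial_a\tilde f_a)^2}{\tilde f_a}.\qedhere
\]
\end{proof}

\section{The Navier--Stokes equations and proof of Theorem \ref{th:ns}}\label{sec:ns}

Here the transition laws need not have densities with respect to one another. We first bound the solution of the Poisson equation by $e^{C/\eps^2}$. Lemma \ref{lem:flux} then lets us replace this bound by a power of its logarithm, times a power of a covering number.

In this section constants depend on $\nu,F_0,D$ but not on $F$ or $\eps$, and $\eps$ is small. Write $\|x\|=|\nabla x|\ge|x|$. Let $X_t$ be the solution starting at $x$, let $P_t$ be the semigroup, and let $\mu$ be a stationary measure (one exists \cite{KS}).

\subsection{Standard estimates}

The tools in this subsection are taken from \cite{KS,HM1,GMR}. We keep track of their dependence on $\eps$.

Let $K=1+2F_0^2/\nu$, and assume $\eps^2D\le1$. It\^o's formula and the exponential martingale inequality give a random variable $\Xi\ge0$ such that, for all $t$,
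\begin{equation}\label{eq:energy}
|X_t|^2+\nu\int_0^t\|X_s\|^2ds\le|x|^2+Kt+\Xi,\qquad\PP(\Xi>r)\le e^{-\nu r/4\eps^2}.
\end{equation}
For $0\le\eta\le\nu/4\eps^2$, It\^o's formula applied to $\exp(\eta e^{-\nu(t-s)}|X_s|^2)$ gives
\begin{equation}\label{eq:moments}
\E\,e^{\eta|X_t|^2}\le\exp\big(\eta e^{-\nu t}|x|^2+\eta K/\nu\big),\qquad\mu\big(e^{\eta|\cdot|^2}\big)\le e^{\eta K/\nu}.
\end{equation}

Let $\lambda$ be $\nu/2$ times the $D$-th eigenvalue of $A$. Let $Y$ solve \eqref{eq:ns} from $y$, with the extra drift $\lambda\Pi(X-Y)$. Ladyzhenskaya's inequality gives
\[
\tfrac{d}{dt}|X-Y|\le\big(-\lambda+C_0\|X\|^2/\nu\big)|X-Y|,
\]
with $C_0$ absolute. Put $C_1=C_0/\nu^2$, and choose $D_0$ so that $\lambda\ge1+C_1K$. Then
\begin{equation}\label{eq:sync}
|X_t-Y_t|\le|x-y|\exp\big(-t+C_1(|x|^2+\Xi)\big).
\end{equation}

Suppose $|x|,|y|\le R$. On $\{\Xi\le1\}$ the extra drift has squared $L^2(dt)$ norm at most $C_R|x-y|^2$. Switch it off if it ever exceeds this amount. By Girsanov's theorem there is a probability $\QQ$ under which $Y$ is a true solution from $y$, and $\E_\PP[d\PP/d\QQ]\le e^{C_R|x-y|^2/\eps^2}$. Let $\PP\wedge\QQ$ be the minimum of the two measures. Markov's inequality gives
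\begin{equation}\label{eq:overlap}
(\PP\wedge\QQ)(\mathcal A)\ge\tfrac1{48}\,e^{-C_R|x-y|^2/\eps^2}\qquad\text{whenever }\PP(\mathcal A)\ge\tfrac13 .
\end{equation}

The infinitesimal form of this construction is the gradient formula of \cite[\S4.5]{HM1}. For a unit vector $z\in H$,
\begin{equation}\label{eq:grad}
\nabla P_t\psi(x)\cdot z=\E[\nabla\psi(X_t)\cdot\zeta_t]+\E[\psi(X_t)M_t],\qquad M_t=\frac\lambda\eps\int_0^t\langle\Pi\zeta_s,dW_s\rangle .
\end{equation}
Here $\zeta$ solves the linearized equation with the extra drift $-\lambda\Pi\zeta$ and $\zeta_0=z$. It obeys the bound \eqref{eq:sync} with $|x-y|$ replaced by $1$.

Put $V(x)=e^{2C_1|x|^2}$. By \eqref{eq:energy} and \eqref{eq:moments},
\begin{equation}\label{eq:L4}
e^t\|\zeta_t\|_{L^4(\PP)}+\eps\|M_t\|_{L^4(\PP)}\le CV(x)^{1/2},\qquad\|V(X_t)\|_{L^4(\PP)}\le CV(x)^{1/2}.
\end{equation}
The first bound holds for all $t$, and the second for $t\ge1/\nu$.\subsection{An exponential bound}

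Fix $\varphi$ with $\|\varphi\|_{C^1}\le1$. By \eqref{eq:grad} and \eqref{eq:L4}, $|\nabla P_s\varphi|\le CV/\eps$ for all $s$.

\begin{lemma}\label{lem:crude}
The measure $\mu$ is unique. The function $u=\int_0^\infty(P_s\varphi-\mu(\varphi))\,ds$ is $C^1$, and $|u|+|\nabla u|\le e^{C_2/\eps^2}V$ for some constant $C_2\ge1$.
\end{lemma}

\begin{proof}
We adapt the argument of \cite{HM2}. By \eqref{eq:L4} there is $K_1\ge1$ with $P_tV\le V/2+K_1$ for $t\ge1/\nu$. Write $\Sigma=V(x)+V(y)$.

If $\Sigma\le8K_1$, apply \eqref{eq:overlap} to $\{\Xi\le1\}$. This yields a coupling of $P_t(x,\cdot)$ and $P_t(y,\cdot)$ under which the two points are within $Ce^{-t}$ of each other with probability at least $p=e^{-C/\eps^2}$. Put $b=p/4K_1$, and
\[
[\psi]_0=\sup_{x,y}\frac{|\psi(x)-\psi(y)|}{1+b\Sigma},\qquad[\psi]_1=\sup\frac{|\nabla\psi|}V .
\]
For $\Sigma\le8K_1$ the coupling gives
\[
|P_t\psi(x)-P_t\psi(y)|\le(1-p/2+b\Sigma/2)\,[\psi]_0+Ce^{-t}[\psi]_1 .
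\]
For $\Sigma>8K_1$ any coupling gives the bound $(1+\frac34b\Sigma)[\psi]_0$, and in this case $b\Sigma\ge2p$. Using also \eqref{eq:grad} for $\psi-\psi(0)$, we obtain
\[
[P_t\psi]_0\le(1-cp)[\psi]_0+Ce^{-t}[\psi]_1,\qquad[P_t\psi]_1\le C\eps^{-1}[\psi]_0+Ce^{-t}[\psi]_1 .
\]
Take for $t$ a large multiple of $\eps^{-2}$. Then $P_t$ contracts $[\psi]_0+e^{-t/2}[\psi]_1$ by the factor $1-cp/2$. Apply this to $\psi=P_s\varphi$, $0\le s\le t$, and sum the geometric series. Since $\mu(V)\le C$, the lemma follows.
\end{proof}

\subsection{The polynomial bound}

\begin{proposition}\label{prop:ns}
There is $\beta$ such that $\int|\nabla u|\,d\mu\le\eps^{-\beta}$.
\end{proposition}

\begin{proof}
Let $\tau=4C_2/\eps^2$ and $\sigma(x)=\E|u(X_\tau)-P_\tau u(x)|$. Define $\Phi_t$ by \eqref{eq:Phi} for the kernel $P_\tau$. We have
\begin{equation}\label{eq:poisson}
u=P_\tau u+\int_0^\tau(P_s\varphi-\mu(\varphi))\,ds,
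\end{equation}
so Lemma \ref{lem:flux} gives $\int\Phi_t\,d\mu\le\tau$ for every $t$.

\smallskip
\emph{Step 1: from the gradient to the oscillation.} By \eqref{eq:moments} and Lemma \ref{lem:crude}, there is a centred ball $\mathcal B$, independent of $\eps$, such that $\int_{H\setminus\mathcal B}|\nabla u|\,d\mu\le1$. Enlarge it so that the deterministic time-one map $S$ sends it into a strictly smaller centred ball.

Let $x\in\mathcal B$. On $\{\Xi\le r\}$ the martingale $M$ has quadratic variation at most $C_r\eps^{-2}$. Choosing first $r$ and then $C_3$ large, we get
\[
\PP(|M_\tau|>C_3\eps^{-2})\le e^{-4C_2/\eps^2}.
\]
Differentiate \eqref{eq:poisson}, and use \eqref{eq:grad} with $\psi=u-P_\tau u(x)$. By H\"older's inequality, \eqref{eq:L4} and Lemma \ref{lem:crude}, the term with $\zeta_\tau$ and the event $\{|M_\tau|>C_3\eps^{-2}\}$ each contribute at most $1$. Hence
\begin{equation}\label{eq:gradosc}
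|\nabla u(x)|\le C\eps^{-3}+C_3\eps^{-2}\sigma(x),\qquad x\in\mathcal B .
\end{equation}

\smallskip
\emph{Step 2: polynomially many reference points.} We use two standard estimates for initial data in $\mathcal B$ (see \cite[Ch.~2]{KS}). First, $\|Sx-Sy\|\le C|x-y|$. Second, $|X_1-Sx|\le C\eps$ if $\sup_{[0,1]}|W|\le1$; this is the energy estimate for the difference between $X-\eps W$ and the deterministic solution.

Let $\mathcal B_0=\mathcal B$, and let $\mathcal B_{j+1}\subset\mathcal B$ be the $C\eps$-neighbourhood of $S(\mathcal B_j)$. Balls for $\|\cdot\|$ are precompact in $H$. So $S$ maps a subset of $\mathcal B$ of diameter $r$ into a bounded number of sets of diameter $r/2$, as in the construction of exponential attractors \cite{EFNT}. For $n=\lceil\log_2(1/\eps)\rceil$, it follows that $\mathcal B_n$ is a union of at most $\eps^{-C}$ Borel sets $U_i$ of diameter at most $C\eps$.

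With probability at least $c^n$, the increments of $W$ stay below $1$ on each of the first $n$ unit intervals, and then $X_n\in\mathcal B_n$. Thus for each $x\in\mathcal B$ there is an $i$ with $\PP(X_n\in U_i)\ge\eps^C$.

Pick $y_i\in U_i$, and let $m_i$ be a median of $u$ under $P_{\tau-n}(y_i,\cdot)$. Start $X$ at $y_i$ and $Y$ at any $y\in U_i$. For a large constant $C_4$, the event
\[
\mathcal A=\{u(X_{\tau-n})\ge m_i,\ \Xi\le1,\ |X_{\tau-n}|\le C_4\}
\]
has probability at least $\frac13$. On it $u(Y_{\tau-n})\ge m_i-1$, by \eqref{eq:sync}, Lemma \ref{lem:crude} and the choice of $\tau$. Since $|y-y_i|\le C\eps$, \eqref{eq:overlap} gives $P_{\tau-n}(y,\{u\ge m_i-1\})\ge c$. The same holds for $\{u\le m_i+1\}$. By the Markov property, for each $x\in\mathcal B$ there is an $i$ with
\begin{equation}\label{eq:anchor}
P_\tau(x,\{u\ge m_i-1\})\ge q,\qquad P_\tau(x,\{u\le m_i+1\})\ge q,\qquad q=\eps^C .
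\end{equation}

\smallskip
\emph{Step 3: the levels.} Let $\mathcal T$ be the set of all numbers $m_i\pm2^k$ with $0\le k\le C\eps^{-2}$. It has at most $\eps^{-C}$ elements. Given $x\in\mathcal B$, take $i$ as in \eqref{eq:anchor}. Let $\alpha$ be the larger of $P_\tau(u-m_i)_+(x)$ and $P_\tau(m_i-u)_+(x)$; by symmetry assume it is the first. Then $\sigma(x)\le4\alpha\le Ce^{C_2/\eps^2}$.

If $\alpha\ge8$, choose $t=m_i+2^k\in\mathcal T$ with $\alpha/4<2^k\le\alpha/2$. Then $P_\tau(u-t)_+(x)\ge\alpha/2$, and by \eqref{eq:anchor}, $P_\tau(t-u)_+(x)\ge q(2^k-1)\ge q\alpha/8$. So in all cases
\[
\sigma(x)\le32+32\,q^{-1}\sum_{t\in\mathcal T}\Phi_t(x).
\]
Integrating gives $\int_{\mathcal B}\sigma\,d\mu\le32+32q^{-1}|\mathcal T|\,\tau\le\eps^{-C}$. Now use \eqref{eq:gradosc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ns}]
Let primes refer to the forcing $F'$. Stationarity of $\mu'$ gives $\mu'(u-P_tu)=\mu'(P_t'u-P_tu)$. For the same noise and initial point,
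\[
|X_t'-X_t|\le t\,|F-F'|\exp\Big(C\int_0^t\|X_s\|^2ds\Big).
\]
Divide by $t$ and let $t\to0$. Uniform integrability follows from \eqref{eq:energy}, \eqref{eq:moments} and Lemma \ref{lem:crude}. We get
\[
|\mu'(\varphi)-\mu(\varphi)|\le|F-F'|\int|\nabla u|\,d\mu'.
\]
By Lemma \ref{lem:crude} this shows that $\mu'\to\mu$ weakly as $F'\to F$. By \eqref{eq:moments}, the integral then tends to $\int|\nabla u|\,d\mu\le\eps^{-\beta}$. So the pointwise Lipschitz constant of $F\mapsto\mu_F(\varphi)$ is at most $\eps^{-\beta}$ everywhere on the convex set $|F|\le F_0$. The theorem follows.
\end{proof}

\section{Examples and applications}\label{sec:examples}

The first three examples prove Theorem \ref{th:sharp}. In each of them the system stores a counter in its position. The noise tosses a coin with bias of order $a/\eps$, and the counter records the results.

\subsection{A map with the largest possible response}\label{sec:worst}

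Let $K$ be a large constant, and choose $n$ with $\frac18<K\eps2^n\le\frac14$. Let $v_2(l)$ be the exponent of $2$ in the integer $l$. For $0\le m<2^n$ put
\[
x_m=K\eps\sum_{l=1}^m(1+v_2(l))\in[0,\tfrac12].
\]
Label the $N=2^{nd}$ points $(x_{m_1},\dots,x_{m_d})$ as $z_0,\dots,z_{N-1}$, by interleaving the binary digits of $m_1,\dots,m_d$.

Suppose that $2^k$ is the highest digit at which the indices $m_1,\dots,m_d$ of $z_i$ and $z_j$ differ. Then $|z_i-z_j|\ge K\eps(k+1)$ and $|i-j|<2^{d(k+1)}$. Thus
\begin{equation}\label{eq:labels}
|i-j|\le2^{d|z_i-z_j|/K\eps}.
\end{equation}

Given $b\in[-1,1]^N$ and $y\in\T^d$, let $z_j$ be the point nearest to $y$. Set $U(y)=j+1$ if $(y-z_j)\cdot e>\eps b_j$, and $U(y)=j-1$ otherwise. Define $T(y)=z_{U(y)}$, with the convention $z_{-1}=z_0$, $z_N=z_{N-1}$.

Under $T+ae$ the label is a Markov chain. From $i$ it attempts the step $\Delta_i=U(z_i+\eps w)-i$, where $w=\xi+ae/\eps$. If $|w|<K/2$, then $\Delta_i$ is the sign of $w\cdot e-b_i$. In every case $|\Delta_i|\le1+2^{2d|w|/K}$, by \eqref{eq:labels}. So as $K\to\infty$ the region $|w|\ge K/2$ contributes arbitrarily little to $\E\Delta_i$, to $\E\Delta_i^2$ and to $\eps\,\partial_a\E\Delta_i$, uniformly in $i$, $b$ and $|a|\le\eps$.

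We can therefore fix $K$ so that $\E\Delta_i^2\le2$ and $\eps\,\partial_a\E\Delta_i\ge c$. We can also arrange that, at $a=0$, the mean $\E\Delta_i$ is positive when $b_i=-1$ and negative when $b_i=1$. These means are continuous in $b$. By the Poincar\'e--Miranda theorem, there is a $b$ for which they all vanish at $a=0$. Then $\E\Delta_i\ge ca/\eps$ for $0\le a\le\eps$.

Let $Y=N-1-i$, and let $Y'$ be its next value. Then $Y'^2\le(Y-\Delta_i)^2$, so
\begin{equation}\label{eq:drift}
\E[Y'^2-Y^2\mid Y]\le-c\,\frac a\eps\,Y+2 .
\end{equation}
In the stationary state this gives $\E Y\le2\eps/ca$. Take $a=C\eps/N$, which is $O(\eps^{d+1})$. Then the label is among the top $4^{-d}N$ with probability at least $0.9$. Likewise, for $-a$ it is among the bottom $4^{-d}N$ with probability at least $0.9$.

The first group of points has all $m_l\ge\frac34 2^n$, and the second has all $m_l<\frac14 2^n$. They are at distance at least $1/16$ from each other. This proves Theorem \ref{th:sharp}(a); the observable is the distance to the second group, truncated at $1/16$.

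\subsection{A map with a large response at many parameters}

We may let $T(y)$ be a random choice among finitely many values. Indeed, the probabilities of these values are weak-$*$ limits of the indicators of Borel partitions. The resulting positive transition matrices, and so their stationary laws, converge uniformly in $a$.

Let $e=e_1$, and let $w$ be a multiple of $2\pi\eps$ of size $C\eps|\log\eps|^{1/2}$. Write $[\,\cdot\,]$ for rounding to the lattice of spacing $w$. Let $z_0,\dots,z_N$ be the lattice points in $[\frac18,\frac14]^d$, so that $N\ge cw^{-d}$. For $y\in[-\frac12,\frac12)^d$ define $T$ as follows.
\begin{itemize}
\item If $-\frac13<y_1<0$, let $T(y)=-[y]$.
\item Otherwise let $z_i$ be nearest to $y$. Decrease $i$ by one with probability $i/N$. Then, independently, increase it by one with probability $\frac12+\frac12\sin((y-z_i)_1/\eps)$. If $i'$ is the result, let $T(y)=-z_{i'}$.
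\end{itemize}

Let $a\in[\frac1{32},\frac1{16}]$ with $|a-[a]|\le w/4$. Except for events of probability $O(\eps^{10d})$ per step, the system $T+ae$ alternates between the two rules once it has used the second, and it uses the second within one step of the first. It passes through the points
\[
-z_i+ae+\eps\xi,\qquad z_i+(a-[a])e+\eps\xi',\qquad-z_{i'}+ae+\eps\xi'' .
\]
So the transition laws of the label are within $O(\eps^{10d})$, in total variation, of those of the following chain. It counts the ones among $N$ bits, and at each step one randomly chosen bit is resampled with success probability
\[
q(a)=\tfrac12+\tfrac12e^{-1/2}\sin(a/\eps).
\]
That chain has stationary law $\mathrm{Bin}(N,q(a))$ and mixing time $O(N\log N)$. Hence, up to $o(1)$, the density $f_{T+ae}$ puts half of its mass within $w/4$ of the points $-z_i+ae$, with these binomial weights.

The admissible $a$ contain at least $c/\eps$ full periods of $q$. Each period contains $c\sqrt N$ disjoint intervals across which $q$ changes by $C/\sqrt N$. By Chebyshev's inequality, $f_{T+ae}$ changes by at least $\frac12$ in $L^1$ across each of them. The total variation is therefore at least $c\sqrt N/\eps$, which proves Theorem \ref{th:sharp}(b).

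\subsection{Diffeomorphisms close to the identity}

Let $m=d-4$, and use coordinates $(\theta,y,s,w,x_1,\dots,x_m)$. The first is a clock and the others are registers. The vector $e$ points in the direction of $y$, and $|a|\le\eps$. Put
\[
\ell=|\log\eps|,\qquad\gamma=e^{-\sqrt\ell},\qquad\tau=\ell^2/\gamma .
\]
Call a quantity \emph{negligible} if it is $O(\eps^K)$ for every $K$.

\smallskip
\emph{Instructions.} We use vector fields of two kinds.
\begin{itemize}
\item The \emph{assignment} $r\leftarrow h$ is the field $-\sin(2\pi(r-h))\,\partial_r$. Here $r$ is a register, and $h$ is a circle-valued function of the other registers, with each derivative bounded uniformly in $\eps$.
\item The \emph{test} is the field $\sin(4\pi y)\,\partial_y$. It drives $y$ to $\pm\frac14$ according to its sign.
\end{itemize}
A program is a list $V_1,\dots,V_L$ of such fields, with $L=O(\ell)$. Let $0\le\chi\le1$ be smooth, supported in $(0,1)$, and equal to $1$ on $[\frac14,\frac34]$. The map $T_\eps$ adds $1/(2L\tau)$ to $\theta\in[0,1)$, and adds $\gamma\sum_j\chi(2L\theta-j+1)V_j$ to the registers. Each instruction lasts about $\tau$ steps, and the second half of each turn of the clock is idle. Since $\gamma L^k\to0$ for every $k$, the maps $T_\eps$ tend to the identity in $C^\infty$.

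Outside a negligible event, all noise increments during a turn are at most $\eps\ell$. We claim that, from any initial state and outside a further negligible event, each instruction brings its register within $\eta=C\tau\eps\ell$ of an attracting zero. The other registers move by at most $\eta$ meanwhile.

To see this, fix all the noise except one increment of the active register, at the moment when $\chi$ reaches $1$. In a fixed neighbourhood of a repelling zero, each step expands by $1+c\gamma$. So the starting values that stay there for $\tau/8$ steps form a set of length $O(e^{-c\ell^2})$, which has negligible probability. Once the register has left, the drift dominates the noise, and another $\tau/8$ steps suffice. For the same reason a test has the correct outcome if its input is at distance at least $C\eta$ from $0$ and $\frac12$.

\smallskip
\emph{The program.} Choose $M=2^n$ comparable to $(\ell^2\eta)^{-1}=\eps^{-1+o(1)}$. The register $x_l$ stores a digit $j\in[0,M)$ as the value $j/4M$. Together the $x_l$ store a counter $i\in[0,N)$, where $N=M^m$ and $x_m$ is the leading digit.

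To compare two quantities, assign their difference to $y$ and test. To add to a register $r$ an amount determined by earlier outcomes, use $s\leftarrow r+h$ and then $r\leftarrow s$. Here $h$ is a function of $y$ or $w$ that is constant near each of $0,\pm\frac14$. Errors then only add up, so over a turn they are $O(L\eta)=o(1/M)$. One turn does the following.
\begin{enumerate}
\item \emph{Round each $x_l$.} Set $w\leftarrow0$. For $k=1,\dots,n$, add $2^{-k}/4$ to $w$ if the test of $x_l-w-2^{-k}/4+1/8M$ is positive. Then set $x_l\leftarrow w$. This always produces a digit, and it keeps a digit that was already stored.
\item \emph{Toss a coin.} Set $y\leftarrow0$, test, and set $w\leftarrow y$. From now on the values $0,\pm\frac14$ of $w$ stand for a carry $0,\pm1$.
\item \emph{Add it to the counter.} For $l=1,\dots,m$, add the carry to the digit in $x_l$. Compare $x_l$ with $-1/8M$ and with $\frac14-1/8M$, store the new carry in $w$, and subtract a quarter of this carry from $x_l$.
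\item \emph{Undo an overflow.} Repeat (3), starting from the opposite of the final carry.
\end{enumerate}
This uses $O(n)$ instructions. It replaces $i$ by $i\pm1$, unless that would leave $[0,N)$.

\smallskip
\emph{The bias.} Condition on the noise of the clock. In step (2), the register $y$ is within $\eta$ of $0$ halfway through the assignment. The rest of the assignment contracts differences by a negligible factor. So, with a negligible error in total variation, we may assume that $y=0$ at the halfway time.

The final value of $y$, lifted to $\R$, is then an odd increasing function of the subsequent increments $a+\eps\xi_j$. For $a=0$ the outcome $+$ is thus an increasing event of probability $\frac12$. For $a>0$ it contains the Euclidean $a/\eps$-neighbourhood of that event. By the Gaussian isoperimetric inequality, its probability is at least $\frac12+ca/\eps$.

Hence \eqref{eq:drift} holds from one turn to the next, conditionally on the past. Take $a=C\eps/N=\eps^{d-3-o(1)}$. Start from the stationary measure and sum \eqref{eq:drift} over $N^3$ turns. The expected proportion of turns that end with $i$ in the top tenth of its range is at least $0.9$.

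Therefore $f_{T_\eps+ae}$ gives mass at least $0.4$ to $\{\theta\ge\frac12,\ 0.2\le x_m\le0.3\}$. In the same way, $f_{T_\eps-ae}$ gives mass at least $0.4$ to $\{\theta\ge\frac12,\ |x_m|\le0.05\}$. Both give mass $\frac12$ to $\{\theta\ge\frac12\}$. This proves Theorem \ref{th:sharp}(c).

\subsection{Discretization and mean-field coupling}

Here are two problems where smallness is usually measured against the rate of mixing.

Let $T_h$ be $T$ followed by rounding to a grid of mesh $h$. Then $f_{T_h}$ is a mixture of Gaussians whose weights are the stationary vector of a finite matrix. By \eqref{eq:main},
\[
\|\log f_{T_h}-\log f_T\|_\infty\le Ch\,\eps^{-(d+1)} .
\]
So a matrix of size polynomial in $1/\eps$ suffices for every map, with an error bound known in advance.

Next let $g(x,y)$ be a Borel vector function with $|g|\le1$. In the mean-field system with coupling strength $\kappa$, a density $f$ determines the map $T_f=T+\kappa\int g(\cdot,y)f(y)\,dy$. The steady states are the fixed points of $f\mapsto f_{T_f}$. For probability densities we have $\|f-\tilde f\|_1\le\|\log f-\log\tilde f\|_\infty$. So by \eqref{eq:main} this map is a contraction in $L^1$ when $|\kappa|\le c\eps^{d+1}$. In that range the steady state is unique, whatever the local dynamics $T$.

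\section{Control of the statistical properties}\label{sec:control}

Galatolo and Giulietti \cite[\S6]{GG} ask which changes of the stationary measure can be obtained by changing the map, and how to obtain them optimally. Our results give a limit on what any control can achieve.

By \eqref{eq:main}, multiplying the probability of any event by a factor $\Lambda$ requires a perturbation of size at least $c\eps^{d+1}|\log\Lambda|$. Together with Theorem \ref{th:sharp}(a), this determines the smallest perturbation that can tip a system. For small $\eps$,
\[
c\,\eps^{d+1}\le\inf\Big\{\sup_x\dist(Sx,Tx):\ \|f_S-f_T\|_1\ge1\Big\}\le C\,\eps^{d+1}.
\]

At the linear level, let $\varphi$ be a bounded observable and $u=G\varphi$. By \eqref{eq:series}, the response of its average to a field $v$ is $\int v(x)\cdot\nabla(\rho*u)(Tx)\,f_T(x)\,dx$. Among fields with $|v|\le1$, this is largest when $v(x)$ is the unit vector along $\nabla(\rho*u)(Tx)$. Theorem \ref{th:main} bounds the optimal value:
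\[
\int|\nabla(\rho*u)(Tx)|\,f_T(x)\,dx\le C\eps^{-(d+1)}\,\|\varphi-\mu(\varphi)\|_{L^1(\mu)} .
\]
Thus the largest response of an observable is bounded by its own stationary fluctuations, with a factor that depends only on the noise and the dimension.

\end{document}
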